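\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fp}{\operatorname{fp}\!}
\newcommand{\He}{\mathrm{He}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Complete asymptotics for random normal matrices with root- and jump-type singularities along a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n\times n$ determinants of planar moments whose weight has a jump and a root-type singularity of exponent $a>-1$ along a closed curve in the bulk. For the Mittag-Leffler ensemble and a centered circle, they give the moments of the characteristic polynomial of the eigenvalue moduli. In this case we find the large $n$ expansion to all orders and prove the sharp error bound predicted by Byun and Charlier. We then remove the assumption of rotation invariance. For a general potential and an arbitrary smooth Jordan curve, we prove a complete expansion in powers of $n^{-1/2}$ and compute it up to and including the constant term. This term involves a renormalized Dirichlet energy and the total geodesic curvature of the curve.
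\end{abstract}

\section{Introduction and statement of results}

The eigenvalues of a random normal matrix with potential $Q$ and weight $w$ have the joint law
\begin{equation}\label{law}
\frac{1}{n!\,Z_n[w]}\prod_{j<k}|z_k-z_j|^2\prod_{j=1}^n w(z_j)e^{-nQ(z_j)}dA(z_j),\qquad Z_n[w]=\det\Big(\int z^j\bar z^k\,we^{-nQ}dA\Big)_{j,k=0}^{n-1},
\end{equation}
where $dA=d^2z/\pi$. Throughout, $Q:\C\to\R$ is locally H\"older continuous and $\liminf_{z\to\infty}Q(z)/\ln|z|^2>1$. A \emph{weight} is a nonzero, nonnegative, locally integrable function with at most polynomial growth at infinity. The choice $Q=|z|^{2b}$, $w=|z|^{2\alpha}$, with $b>0$ and $\alpha>-1$, is the Mittag-Leffler ensemble. Its points fill the disk of radius $r_1=b^{-1/(2b)}$.

Let $p_n(x)=\prod_j(|z_j|-x)$ and $\ln p_n(r)=\ln|p_n(r)|+\pi i\,\#\{j:|z_j|<r\}$. For $u\in\R$ and $a>-1$, put
\begin{equation}\label{En}
\mathcal E_n=\E\Big[e^{\frac u\pi\im\ln p_n(r)}e^{a\re\ln p_n(r)}\Big]=\E\prod_{j=1}^n\omega(|z_j|-r),\qquad \omega(x)=|x|^ae^{u\mathbf 1_{x<0}}.
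\end{equation}
We obtain the full large $n$ expansion of \eqref{En} for the Mittag-Leffler ensemble, and of its analogue for general potentials and curves.

\medskip Determinants with singular weights are well understood in dimension one, see \cite{DIK} and the references there. In the plane, root-type singularities at points are treated in \cite{WW,BDHK}. Root-type singularities along a circle were introduced by Byun and Charlier \cite{BC}. For the Mittag-Leffler ensemble and $a\in\mathbb N$ they proved
\[
\ln\mathcal E_n=C_1n+C_2\sqrt n+C_3+\bigO\big(n^{-\frac1{2b}}+(\ln n)^{\frac58}n^{-\frac18}\big),
\]
and predicted from numerics that the true error is of order $n^{-1/2}+n^{-1/(2b)}$ \cite[Remark 1.2]{BC}. For $a=0$, four terms were known from \cite{Ch}. Noda \cite{N1} obtained three terms for all $a>-1$ and general radial potentials, with error $\bigO((\ln n)^3n^{-1/12})$, and also expected the error $n^{-1/2}$. His assumptions exclude $|z|^{2b}$ with $b\ne1$. Radial jumps combined with hard walls are studied in \cite{N2}.

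All these works on circular singularities use the fact that a rotation-invariant moment matrix is diagonal. Without this symmetry, the results we know of concern $a=0$, that is, the number of points in a domain. Charles and Estienne \cite{CE} expanded each cumulant for determinantal processes on compact K\"ahler manifolds, and obtained two terms for the logarithm of the generating function; see also \cite{Ap}. Marzo, Molag and Ortega-Cerd\`a \cite{MMO} found the leading term of the variance for general $Q$. For smooth weights, the central limit theorem is due to Ameur, Hedenmalm and Makarov \cite{AHM1,AHM2}, and the expansion of $\ln Z_n[1]$ to all orders is proved in \cite{BHWY}.

\medskip Let $\gamma$ be the standard Gaussian measure on $\R$. As in \cite{N1}, the coefficients are expressed through
\[
H(y)=\int\omega(y+x)\,d\gamma(x)=\frac{\Gamma(a+1)}{\sqrt{2\pi}}e^{-y^2/4}\big(e^uD_{-a-1}(y)+D_{-a-1}(-y)\big),
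\]
where $D_\nu$ is the parabolic cylinder function. With $\Lambda=\ln(H/\omega)$, define
\[
I_0=\int_\R\Lambda\,dy,\qquad I_1=\int_0^\infty y\big(\Lambda(y)-\Lambda(-y)\big)dy,\qquad I_2=\int_\R\Big(y^2\Lambda(y)-\frac{a(a-1)}2\Big)dy.
\]
The symbol $\sim$ denotes an asymptotic expansion to all orders.

\begin{theorem}\label{thm:ML}
Let $b>0$, $\alpha>-1$, $r\in(0,r_1)$, $u\in\R$ and $a>-1$. For the Mittag-Leffler ensemble, as $n\to\infty$,
\[
\ln\mathcal E_n\sim\sum_{k\ge1}C_k\,n^{\frac{3-k}2}+\sum_{l\ge1}(A_l+A_l'\ln n)\,n^{-\frac l{2b}},
\]
where $A_l'=0$ unless $\frac l{2b}$ is an integer, and
\begin{align*}
C_1&=\int_0^{r_1}\ln\omega(x-r)\,2b^2x^{2b-1}dx,\qquad C_2=br^bI_0,\\
C_3&=\frac{a(1-a)r_1}{4(r_1-r)}+\frac a4(2+a-2b+4\alpha)\ln\Big(\frac{r_1}r-1\Big)-\Big(\alpha+\frac12+\frac a4\Big)u+\frac b6\big((a+2)u+2I_1\big),\\
C_4&=-\frac b{24r^b}\Big[I_2+\Big(\frac{a+2}3+\frac a{4b^2}\Big)I_0\Big].
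\end{align*}
In particular, $\ln\mathcal E_n=C_1n+C_2\sqrt n+C_3+\bigO(n^{-\frac12}+n^{-\frac1{2b}})$. If $b>\frac12$, then $A_1=-a\mathcal Z/r$, where $\mathcal Z$ is the value at $p=0$ of the meromorphic continuation of
\[
\sum_{j\ge1}s_j^{-p}\,\frac{\Gamma(s_j+\beta)}{\Gamma(s_j)},\qquad s_j=\frac{j+\alpha}b,\quad\beta=\frac1{2b}.
\]
\end{theorem}

\begin{remark}
Both parts of the error bound are sharp. For $0<\beta<1$, the beta integral gives
\[
\frac{d^2}{ds^2}\frac{\Gamma(s+\beta)}{\Gamma(s)}=\frac1{\Gamma(-\beta)}\int_0^\infty t^2e^{-(s+\beta)t}(1-e^{-t})^{-\beta-1}dt<0,
\]
so $\mathcal Z$ is strictly concave in $\alpha$. Thus for $b>1$ and $a\neq0$ the error has exact order $n^{-1/(2b)}$, except for at most two values of $\alpha$. For $b<1$ it has exact order $n^{-1/2}$ whenever $C_4\ne0$. This holds, for example, if $(a,u)=(2,0)$, where $I_0=2\pi$ and $I_2=-2\pi/3$.
\end{remark}

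We turn to general potentials. Write $\Delta=\partial\bar\partial$, $\lambda=\Delta Q$ and $L=\ln\lambda$. Let $\check Q$ be the largest subharmonic function satisfying $\check Q\le Q$ and $\check Q\le\ln|z|^2+\bigO(1)$ at infinity \cite{ST}. A \emph{bulk region} is an open set on which $Q=\check Q$, $Q$ is $C^\infty$ and $\lambda>0$.

Let $\Sigma$ be a $C^\infty$ Jordan curve with interior $\Omega$, outward normal $\nu$ and length $|\Sigma|$. Let $d$ be the signed distance to $\Sigma$, negative in $\Omega$. A real function $h$ has an \emph{$(a,u)$-singularity along $\Sigma$} if $h\in C^\infty(\C\setminus\Sigma)$ and $f:=h-\ln\omega(d)$ extends smoothly across $\Sigma$. For such $h$, set
\begin{align*}
\mathcal D(h)&=\frac1{8\pi}\lim_{\delta\to0}\Big(\int_{|d|>\delta}|\nabla h|^2d^2z-\frac{2a^2|\Sigma|}\delta\Big),\\
\mathcal T(h)&=\frac{(a-1)u+2I_1}6\Big(1+\frac1{4\pi}\int_\Sigma\partial_\nu L\,ds\Big)-\frac{au}4-\frac u{4\pi}\int_\Sigma\partial_\nu f\,ds.
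\end{align*}
The factor in parentheses in $\mathcal T$ is $\frac1{2\pi}$ times the total geodesic curvature of $\Sigma$ in the metric $\lambda|dz|^2$. The next theorem isolates the effect of the singularity. It makes no assumption on the shape or topology of the droplet.

\begin{theorem}\label{thm:bulk}
Let $U$ be a bulk region and $w$ a weight which is smooth and positive on $U$. Let $a>-1$ and $u\in\R$. Suppose that $h$ has compact support in $U$ and an $(a,u)$-singularity along $\Sigma\subset U$. Then, as $n\to\infty$,
\[
\ln\frac{Z_n[we^h]}{Z_n[w]}\sim\sum_{k\ge1}c_k\,n^{\frac{3-k}2},
\]
where
\[
c_1=\int h\lambda\,dA,\qquad c_2=\frac{I_0}{2\pi}\int_\Sigma\sqrt\lambda\,ds,\qquad c_3=\int h\,\Delta\big(\tfrac12L-\ln w\big)dA+\mathcal D(h)+\mathcal T(h).
\]
\end{theorem}

For example, take the Ginibre ensemble, $a=0$, and any smooth Jordan domain $\Omega$ whose closure lies in the open unit disk. Then
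\[
\ln\E\,e^{u\#\{j:\,z_j\in\Omega\}}=\frac{u|\Omega|}\pi n+\frac{I_0|\Sigma|}{2\pi}\sqrt n+\frac{2I_1-u}6+\bigO(n^{-1/2}),
\]
and the constant term does not depend on $\Omega$.

\medskip If $h$ is not supported in the bulk, the boundary of the droplet contributes. We call $Q$ \emph{regular} if $Q\in C^2(\C)$, the set $S=\{Q=\check Q\}$ is a closed Jordan domain with real-analytic boundary, and $Q$ is real-analytic with $\lambda>0$ near $S$. This is the setting of \cite{AHM2,HW}. Let $h^S$ equal $h$ on $S$ and the bounded harmonic extension of $h|_{\partial S}$ outside $S$. With outward normal derivatives taken from the exterior, put
\[
\mathcal M(h)=\frac12\int_Sh\,\Delta L\,dA+\frac1{8\pi}\int_{\partial S}\big(\partial_\nu h+h\,\partial_\nu(L^S-L)\big)ds.
\]

\begin{theorem}\label{thm:global}
Let $Q$ be regular, $w=1$, $a>-1$ and $u\in\R$. Suppose that $h$ has an $(a,u)$-singularity along $\Sigma\subset\operatorname{int}S$ and that $e^h$ is a weight. Then, as $n\to\infty$,
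\[
\ln\E\prod_{j=1}^ne^{h(z_j)}\sim\sum_{k\ge1}c_k\,n^{\frac{3-k}2},
\]
where
\begin{equation}\label{ck}
c_1=\int_Sh\lambda\,dA,\qquad c_2=\frac{I_0}{2\pi}\int_\Sigma\sqrt\lambda\,ds,\qquad c_3=\mathcal M(h)+\mathcal D(h^S)+\mathcal T(h).
\end{equation}
\end{theorem}

For $a\ne0$ the function $\ln\omega(|z|-r)$ is not smooth at $0$. A short additional argument gives the following.

\begin{corollary}\label{cor}
Let $Q$ be regular, $w=1$ and $\{|z|=r\}\subset\operatorname{int}S$. For all $a>-1$ and $u\in\R$,
\[
\ln\mathcal E_n=c_1n+c_2\sqrt n+c_3+\bigO(n^{-1/2}),
\]
where $c_1,c_2,c_3$ are given by \eqref{ck} with $h(z)=\ln\omega(|z|-r)$.
\end{corollary}

Curves which have corners or meet the boundary of the droplet are not treated here.

\subsection*{Outline of the proofs}
We do not cut the problem at an intermediate scale, which is the source of the losses in \cite{BC,N1}. We use instead expansions that hold uniformly in a slow variable $x$ and a fast variable $y\approx\sqrt n\,x$, and integrate them with a moment expansion of the type found in \cite{EK}.

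Without rotation invariance, the quantity to expand is the one-point function. Near $\Sigma$, the rescaled weight is a smooth family of \emph{distributions}, whose leading term depends on one real coordinate. The Bargmann transform turns the corresponding Toeplitz operator into multiplication by $H$ (compare \cite{EV}), so the perturbation series can be solved to all orders. We pass to the true kernel by $\bar\partial$-estimates, following \cite{BBS,AHM1}. A sum rule and a parity argument exclude logarithmic terms. The first three coefficients are then known up to four universal constants, which we read off from the Mittag-Leffler ensemble. At the boundary of the droplet we adapt the construction of Hedenmalm and Wennman \cite{HW} to smooth weights.

\paragraph{Outline of the paper.} Section \ref{sec:pre} collects the tools, and Section \ref{sec:ML} proves Theorem \ref{thm:ML}. The local and global analyses for general $Q$ are in Sections \ref{sec:loc} and \ref{sec:edge}. Theorem \ref{thm:bulk} is proved in Section \ref{sec:bulk}, and the remaining results in Section \ref{sec:end}.

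\section{Preliminaries}\label{sec:pre}

We write $\langle y\rangle=1+|y|$ and $H_j=H^{(j)}/H$. The letters $c,C$ denote positive constants, and $\bigO(n^{-\infty})$ means $\bigO(n^{-K})$ for all $K$. Let $\mathcal C$ be the class of locally integrable functions on $\R$ having an expansion $\mathfrak b(y)\sim\sum_{m\ge0}\mathfrak b_my^{-m}$ with \emph{the same} coefficients at $+\infty$ and $-\infty$.

\begin{lemma}\label{lem:H}
We have $H''=aH-yH'$ and $H\asymp\langle y\rangle^a$. The functions $H_j$ are bounded and lie in $\mathcal C$. Also $\Lambda\in\mathcal C$, with $\Lambda=\frac{a(a-1)}{2y^2}+\bigO(y^{-4})$ at infinity. For each polynomial $\mathfrak p$, the function
\begin{equation}\label{profile}
y\mapsto\omega(y)\int\frac{\mathfrak p\big(x,H_1(x+y),\dots,H_k(x+y)\big)}{H(x+y)}\,d\gamma(x)
\end{equation}
lies in $\mathcal C$. Its coefficients do not depend on $u$, and vanish for $m\ge1$ if $a=0$. All estimates are locally uniform in $(a,u)$.
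\end{lemma}
\begin{proof}
The differential equation is the convolution with $\gamma$ of the distributional identity $x\omega'=a\omega$. We have $H^{(j)}(y)=\int\omega(y+x)\He_j(x)d\gamma(x)$, where $\He_j$ is the monic Hermite polynomial. For $|x|\le|y|/2$ we have $\omega(y+x)=\omega(y)(1+x/y)^a$, and the remaining $x$ contribute $\bigO(|y|^{-\infty})$. Hence
\[
H^{(j)}(y)\sim\omega(y)\sum_{m\ge0}\binom amy^{-m}\int x^m\He_j\,d\gamma,\qquad y\to\pm\infty.
\]
Since $H>0$, the claims follow. For \eqref{profile}, split the integral in the same way.
\end{proof}

The finite part $\fp\int$ is the constant term in the expansion of $\int_{\delta<|x|<Y}$ as $\delta\to0$ and $Y\to\infty$. In particular $I_k=\fp\int y^k\Lambda\,dy$, and we use this notation for all $k\geq 0$. If the only singularity of the integrand is a pole of order at most two at $0$, a smooth change of the coordinate used for the cutoff does not affect the finite part. Indeed, the new cutoffs are $\delta_\pm=c\delta\pm c'\delta^2+\bigO(\delta^3)$, so $\delta_+^{-1}+\delta_-^{-1}$ and $\ln(\delta_+/\delta_-)$ have no constant term.

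\begin{lemma}\label{lem:mom}
Let $\phi\in C_c^\infty(\R)$ and $\mathfrak b\in\mathcal C$. Let $\sigma(x)$ be $1$ or $\ln|x|$. If $\mathfrak b_m=0$ for all $m\geq1$, we also allow $\sigma=\mathbf 1_{x<0}$. As $\eps\downarrow0$,
\[
\int\sigma(x)\phi(x)\mathfrak b(x/\eps)dx\sim\sum_{m\ge0}\eps^m\mathfrak b_m\fp\int\frac{\sigma(x)\phi(x)}{x^m}dx+\sum_{j\ge0}\eps^{j+1}\frac{\phi^{(j)}(0)}{j!}\fp\int\sigma(\eps y)y^j\mathfrak b(y)dy.
\]
\end{lemma}
We call the two series the \emph{outer part} and the \emph{inner part}.
\begin{proof}
Write $\mathfrak b=\sum_{m\le M}\mathfrak b_my^{-m}+\tilde{\mathfrak b}$. The finite sum gives the outer part. Let $\phi_M$ be the Taylor polynomial of $\phi$ of degree $M-1$. Then $|\phi-\phi_M|\le C\min(|x|^M,|x|^{M-1})$. Moreover $y^M\tilde{\mathfrak b}$ is locally integrable, and $\tilde{\mathfrak b}=\bigO(|y|^{-M-1})$ at infinity. Hence
\[
\int\sigma\,(\phi-\phi_M)\,\tilde{\mathfrak b}(x/\eps)dx=\bigO(\eps^M).
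\]
In $\fp\int\sigma\phi_M\tilde{\mathfrak b}(x/\eps)dx$ we may substitute $x=\eps y$. The reason is that the only terms which could diverge like a pure power of a logarithm, namely $x^{-1}$ and $x^{-1}\ln|x|$, are odd. Finally $\fp\int\sigma(\eps y)y^kdy=0$ for all the powers $k$ that occur, so $\tilde{\mathfrak b}$ can be replaced by $\mathfrak b$ in the result.
\end{proof}

We use H\"ormander's estimate \cite[Section 4.2]{Ho} in the following form, see also \cite{HW}. Let $\varphi$ be subharmonic on $\C$, and smooth with $\Delta\varphi\ge1$ near the support of $g\in C^\infty_c(\C)$. Then there is a smooth function $v$ with
\begin{equation}\label{Hor}
\bar\partial v=g,\qquad\int|v|^2e^{-\varphi}dA\le\int|g|^2e^{-\varphi}dA.
\end{equation}

\section{Large $n$ asymptotics for the Mittag-Leffler ensemble}\label{sec:ML}

Put $N=nr^{2b}$, and recall that $\beta=\frac1{2b}$ and $s_j=\frac{j+\alpha}b$. Let $h$ be a radial function such that
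\[
\mathsf h(v):=h(re^{\beta v})=\ln\omega(v)+\ell(v),
\]
where $\ell$ is smooth and has bounded derivatives of all positive orders. The function $h=\ln\omega(|z|-r)$ corresponds to
\begin{equation}\label{ell}
\ell(v)=a\ln\frac{r(e^{\beta v}-1)}v,\qquad\ell'(0)=\frac a{4b},\qquad\ell''(0)=\frac a{48b^2}.
\end{equation}
The moment matrix in \eqref{law} is diagonal. If $G_s$ is a Gamma variable of shape $s$, we get
\[
\ln\E\prod_je^{h(z_j)}=\sum_{j=1}^n\Phi(s_j),\qquad\Phi(s)=\ln\E\,e^{\mathsf h(\ln(G_s/N))}.
\]
We write $v=\ln(s/N)$, $y=\sqrt s\,v$ and $v_*=-\ln(br^{2b})>0$. Take a smooth partition of unity $\chi_0+\chi_1+\chi_2=1$ in the variable $v$, with supports in $(-\infty,0)$, $(-1,v_*)$ and $(0,\infty)$ respectively. It splits the sum into $\mathsf S_0+\mathsf S_1+\mathsf S_2$.

\subsection{Local analysis: the sum $\mathsf S_1$}

\begin{lemma}\label{lem:Phi}
As $s\to\infty$, uniformly for $v\in\R$,
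\begin{equation}\label{Phi}
\Phi(s)\sim\mathsf h(v)+\Lambda(y)+\sum_{k\ge1}s^{-k/2}P_k(v,y).
\end{equation}
Here $P_k$ is a polynomial in the $H_j(y)$ and the $\ell^{(j)}(v)$, $j\geq1$. With $\mathsf c=\ell'-\frac12$,
\[
P_1=\mathsf cH_1-\frac{H_3}6,\qquad P_2=\frac{H_6-H_3^2}{72}+\frac{H_4}{12}+\frac{\ell''-\mathsf c}2H_2-\frac{\mathsf c}6H_3'+\frac{\mathsf c^2}2H_1'+\frac{\ell''+\ell'^2-\ell'}2.
\]
\end{lemma}
\begin{proof}
Substituting $G_s=se^{x/\sqrt s}$ gives
\[
e^{\Phi(s)}=s^{-\frac a2}e^{\ell(v)}\,\frac{s^{s-\frac12}e^{-s}}{\Gamma(s)}\int\omega(y+x)\exp\Big(\ell\big(v+\tfrac x{\sqrt s}\big)-\ell(v)-s\big(e^{x/\sqrt s}-1-\tfrac x{\sqrt s}\big)\Big)dx.
\]
Expand the exponential in powers of $s^{-1/2}$. For large $s$, the remainder of order $K$ is $\bigO(s^{-K/2}e^{-|x|})$ on all of $\R$, and $\int\omega(y+x)e^{-|x|}dx\le CH(y)$. After including Stirling's series, the measure against which $\omega(y+x)$ is integrated becomes
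\[
\Big(1+\frac{\ell'x-x^3/6}{\sqrt s}+\frac1s\Big[\frac{(\ell'x-x^3/6)^2}2+\frac{\ell''x^2}2-\frac{x^4}{24}-\frac1{12}\Big]+\cdots\Big)d\gamma(x).
\]
Write the polynomials in the Hermite basis, integrate, and take the logarithm. The leading term is $\ell(v)-\frac a2\ln s+\ln H(y)=\mathsf h(v)+\Lambda(y)$.
\end{proof}

If $v$ stays in a compact subset of $\R\setminus\{0\}$, we can smooth out $\mathsf h$ near $0$ at an exponentially small cost. The lemma with $a=u=0$, in which the odd orders vanish by parity, then gives
\begin{equation}\label{outerPhi}
\Phi(s)\sim\sum_{k\ge0}s^{-k}\phi_k(v),\qquad\phi_0=\mathsf h,\qquad\phi_1=\tfrac12(\mathsf h''+\mathsf h'^2-\mathsf h').
\end{equation}

\begin{lemma}\label{lem:S1}
With finite parts taken in the coordinate $x=ve^{v/2}$,
\[
\mathsf S_1\sim b\sum_{k\ge0}N^{1-k}\fp\int\chi_1\phi_ke^{(1-k)v}dv+b\sum_{k\ge0}J_kN^{\frac{1-k}2},
\]
where
\[
J_0=I_0,\qquad J_1=\frac{(a+2)u+2I_1}6-u\ell'(0),\qquad J_2=-\frac{I_2}{24}-\Big(\frac{a+2}{72}+\frac{\ell''(0)}2\Big)I_0.
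\]
\end{lemma}
\begin{proof}
A truncation of \eqref{Phi}, multiplied by $\chi_1$, is a smooth function of $s$ whose $p$-th derivative is $\bigO(N^{-p/2}\ln N)$. By Poisson summation, its sum over the $s_j$ equals $b$ times its integral, up to $\bigO(N^{-\infty})$.

Let $\eps=N^{-1/2}$. Then $y=x/\eps$ and $s=N(1+x+x^3/24+\bigO(x^4))$. Apply Lemma \ref{lem:mom} to each term other than $\mathsf h$. The outer part comes from re-expanding \eqref{Phi} at fixed $v\ne0$, so it is given by \eqref{outerPhi}. Write $[F]=\fp\int F\,dy$ and evaluate the $P_k$ at $v=0$. The inner part then has coefficients
\[
J_0=[\Lambda],\qquad J_1=[P_1],\qquad J_2=\big[\tfrac18y^2\Lambda-\tfrac12yP_1+\ell''(0)\,yH_1+P_2\big].
\]
The bracket vanishes on polynomials and on each $H_j'$. Using $H_1=\Lambda'+a/y$ and $H_1^2=a-yH_1-H_1'$, integration by parts gives
\[
[H_1]=-u,\qquad[y^kH_1]=-kI_{k-1}\ \ (k\ge1),\qquad[y^kH_1^2]=(k+1)I_k-k(k-1)I_{k-2}\ \ (k=0,2,4).
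\]
The differential equation implies $H_{k+2}=(a-k)H_k-yH_{k+1}$. Thus $H_2=a-yH_1$ and $H_3=(y^2+a-1)H_1-ay$, and modulo polynomials
\[
H_4\equiv-\big(y^3+(2a-3)y\big)H_1,\qquad H_6\equiv-\big(y^5+(4a-10)y^3+(3a^2-15a+15)y\big)H_1.
\]
Therefore
\begin{gather*}
[H_2]=I_0,\qquad[H_3]=-2I_1-(a-1)u,\qquad[yH_3]=-3I_2-(a-1)I_0,\\
[H_4]=3I_2+(2a-3)I_0,\qquad[H_6-H_3^2]=-12I_2+(10-7a)I_0.
\end{gather*}
Substituting these values gives $J_1$ and $J_2$.
\end{proof}

The following special case will fix the universal constants in Theorem \ref{thm:bulk}.

\begin{lemma}\label{lem:cal}
Let $h=\chi(|z|)\ln\omega(|z|-r)$, where $\chi$ is smooth, equals $1$ near $r$ and has sufficiently small support. Then
\[
\ln\E\prod_je^{h(z_j)}=n\int h\lambda\,dA+br^bI_0\sqrt n+\mathcal D(h)+\frac b6\big((a-1)u+2I_1\big)-\frac{au}4+\bigO(n^{-1/2}).
\]
\end{lemma}
\begin{proof}
Choose $\chi_1=1$ near $\supp\mathsf h$, so that $\mathsf S_0$ and $\mathsf S_2$ are exponentially small. With derivatives taken on $v\neq0$, we have $\fp\int\mathsf h''dv=0$, $\fp\int\mathsf h'dv=u$ and $\frac b2\fp\int\mathsf h'^2dv=\mathcal D(h)$. By Lemma \ref{lem:S1}, the constant term is $\mathcal D(h)-\frac{bu}2+bJ_1$. Now use \eqref{ell}.
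\end{proof}

\subsection{Global analysis and proof of Theorem \ref{thm:ML}}

Let $h=\ln\omega(|z|-r)$. By \eqref{outerPhi} and the Euler--Maclaurin formula, $\mathsf S_2$ has a complete expansion in integer powers of $n$, which begins with
\begin{equation}\label{S2}
\mathsf S_2=b\int_0^{v_*}\chi_2\,(Ne^v\phi_0+\phi_1)dv+\big(\alpha+\tfrac12\big)a\ln(r_1-r)+\bigO(n^{-1}).
\end{equation}

For $\mathsf S_0$, put $t=(s/N)^\beta$ and $\xi=(G_s/s)^\beta$. On $\supp\chi_0$ we have $t\le t_0<1$. Let $\tilde\omega$ be smooth and positive on $[0,\infty)$, constant near infinity, and equal to $e^ur^a(1-t)^a$ on $[0,\frac{1+t_0}2]$. Up to $\bigO(e^{-cN})$, the summand of $\mathsf S_0$ is
\[
\Psi(s,t):=\chi_0\ln\E\,\tilde\omega(t\xi).
\]
Laplace's method applies to each derivative $\partial_t^l\E\,\tilde\omega(t\xi)=\E\,\xi^l\tilde\omega^{(l)}(t\xi)$, uniformly in $t\in[0,1]$. Hence, for all $K\ge1$, $l\ge0$ and $s\ge s_1$,
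\[
\Psi(s,t)=\sum_{k<K}s^{-k}\psi_k(t)+\Psi_K(s,t),\qquad\psi_k=\chi_0\phi_k\in C_c^\infty([0,1)),\qquad\partial_t^l\Psi_K=\bigO(s^{-K}).
\]
Since $\Psi(s,0)=u+a\ln r$, the functions $\Psi_K$ and $\psi_k$, $k\ge1$, vanish at $t=0$.

Let $t_j=(s_j/N)^\beta$. Given $M$, take $K>M\beta+1$. Taylor's formula in $t$ yields
\[
\sum_j\Psi_K(s_j,t_j)=\sum_{l=1}^{M-1}\frac{N^{-l\beta}}{l!}\sum_{j\ge1}s_j^{l\beta}\,\partial_t^l\Psi_K(s_j,0)+\bigO(N^{-M\beta}).
\]
For the other terms we use Mellin inversion. With the Hurwitz zeta function $\zeta_H$ and $\hat\psi_k(p)=\int_0^\infty\psi_kt^{p-1}dt$,
\[
\sum_js_j^{-k}\psi_k(t_j)=\frac1{2\pi i}\int_{\re p=2/\beta}\hat\psi_k(p)\,N^{\beta p}\,b^{k+\beta p}\,\zeta_H(k+\beta p,1+\alpha)\,dp.
\]
The function $\hat\psi_k$ decays rapidly in vertical strips. Its only singularities are simple poles at $p=-l$, $l\ge0$, with residues $\psi_k^{(l)}(0)/l!$. Move the contour to the left. These poles give the powers $N^{-l\beta}$, and the pole of $\zeta_H$ gives $N^{1-k}$. A double pole, and hence a factor $\ln N$, occurs only if $l\ge1$ and $l\beta=k-1$. Since $\zeta_H(0,1+\alpha)=-\alpha-\frac12$,
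\begin{equation}\label{S0}
\mathsf S_0=b\int\chi_0\,(Ne^v\phi_0+\phi_1)dv-\big(\alpha+\tfrac12\big)(u+a\ln r)+o(1).
\end{equation}
Also $s^\beta\partial_t\Psi(s,0)=-a\Gamma(s+\beta)/\Gamma(s)$. So for $\beta<1$ the terms with $l=1$ add up to $-a\mathcal ZN^{-\beta}$, which gives $A_1$.

Together with Lemma \ref{lem:S1}, this proves that the expansion has the stated form, with $C_2=br^bJ_0$ and $C_4=br^{-b}J_2$. To obtain $C_1$ and $C_3$, add \eqref{S2}, \eqref{S0} and Lemma \ref{lem:S1}. The one remaining integral is computed from $\mathsf h'=a\beta t/(t-1)$:
\[
b\,\fp\int_{-\infty}^{v_*}\phi_1\,dv=\frac{a(1-a)r_1}{4(r_1-r)}+\frac{a(a-2b)}4\ln\Big(\frac{r_1}r-1\Big).
\]
This completes the proof of Theorem \ref{thm:ML}.\qed

\section{Local analysis: the one-point function near $\Sigma$}\label{sec:loc}

Let $U$ be a bulk region containing $\Sigma$. Let $\varrho$ be twice the signed distance to $\Sigma$ in the metric $\lambda|dz|^2$. It is smooth in a thin collar $\mathcal N\subset U$ of $\Sigma$, where $|\nabla\varrho|=2\sqrt\lambda$. We regard $\nu=\nabla\varrho/|\nabla\varrho|$ as a complex number. Consider a weight $W$ such that
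\begin{equation}\label{W}
W=e^\psi\omega(\varrho)\ \text{ on }\mathcal N,\qquad\psi\in C^\infty(\mathcal N).
\end{equation}
Put $\eps=n^{-1/2}$ and $y=\varrho(z)/\eps$. If $a=u=0$, we allow $\mathcal N$ to be any open subset of $U$, and set $\nu=1$, $y=0$.

Let $K_n$ be the reproducing kernel of the polynomials of degree $<n$ in $L^2(We^{-nQ}dA)$. Define
\[
\rho_n(z)=K_n(z,z)(We^{-nQ})(z),\qquad k_n(z,z')=|K_n(z,z')|^2(We^{-nQ})(z)(We^{-nQ})(z').
\]

\begin{lemma}\label{lem:rho}
For all $K\ge1$ and $\delta>0$, uniformly for $z$ in compact subsets of $\mathcal N$,
\begin{gather}
\rho_n(z)=n\lambda(z)\,\omega(y)\Big(\sum_{k<K}\eps^kB_k(z,y)+\bigO\big(\eps^K\langle y\rangle^{-a}\big)\Big),\label{rho}\\
\int_{|z'-z|>\delta}k_n(z,z')\,dA(z')=\bigO(n^{-\infty})\,W(z).\label{off}
\end{gather}
The coefficients have the following properties.
\begin{enumerate}
\item[(i)] $\omega(y)B_k(z,y)$ has the form \eqref{profile}, with a polynomial $\mathfrak p$ whose coefficients are smooth in $z$ and determined by $Q,\psi,\varrho$. For $k=0$, $\mathfrak p=1$.
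\item[(ii)] $\sqrt\lambda\,B_1$ is a linear form in the components of $\nabla L$, $\nabla\psi$ and $\operatorname{Hess}\varrho/|\nabla\varrho|$ in the frame $(\nu,i\nu)$. Its coefficients depend only on $(y,a,u)$.
\item[(iii)] If $u=0$, then $B_k(z,-y)=(-1)^kB_k(z,y)$.
\item[(iv)] If $a=u=0$, the expansion is in powers of $n^{-1}$ and begins with $\rho_n=n\lambda+\Delta(\frac12L-\psi)+\bigO(n^{-1})$.
\end{enumerate}
\end{lemma}

The proof gives uniformity over families of weights that are dominated by a fixed weight, have $(a,u)$ in a compact set, and have $\psi$ bounded in $C^\infty(\mathcal N)$.

\subsection{Rescaling and localization}

Fix $z$ and put
\[
z'=z+\frac{\eps\nu(z)\zeta}{\sqrt{\lambda(z)}},\qquad q(z')=Q(z)+2\sum_{k=1}^3\frac{\partial^kQ(z)}{k!}(z'-z)^k,\qquad\tilde P(\zeta)=P(z')e^{-nq(z')/2}.
\]
Near $z$ we have $|P|^2We^{-nQ}dA(z')=\eps^{2+a}e^{\psi(z)}\lambda(z)^{-1}\,|\tilde P|^2m\,e^{-|\zeta|^2}dA(\zeta)$, where
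\begin{equation}\label{m}
m=e^{V}\omega(y+X),\qquad X=\frac{\varrho(z')-\varrho(z)}\eps,\qquad V=\psi(z')-\psi(z)+|\zeta|^2-\frac{(Q-\re q)(z')}{\eps^2}.
\end{equation}
In this section, $\|\cdot\|^2$ denotes the squared norm of $L^2(We^{-nQ}dA)$ divided by $\eps^{2+a}e^{\psi(z)}/\lambda(z)$.

Let $\mathcal F$ be the Fock space of entire functions in $L^2(e^{-|\zeta|^2}dA)$. Let $\mathcal F_\infty$ be the subspace on which all the seminorms $\sup\langle\zeta\rangle^p|F|e^{-|\zeta|^2/2}$ are finite. Put $R=\eps^{-\eta}$ with $0<\eta<\frac1{10}$. Let $\chi_R$ be a dilated smooth cutoff, equal to $1$ for $|\zeta|\le R$ and to $0$ for $|\zeta|\ge2R$.

\begin{lemma}\label{lem:loc}
Let $\langle y\rangle^aF$ stay in a bounded subset of $\mathcal F_\infty$. Suppose that for all polynomials $G$,
\begin{equation}\label{rep}
\int G\,\overline{\chi_RF}\,m\,e^{-|\zeta|^2}dA=G(0)+\bigO(\eps^M)\|G\|_{\mathcal F}.
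\end{equation}
Then $\rho_n(z)=n\lambda(z)\omega(y)\big(F(0)+\bigO(\eps^{M-C})\big)$, and the integral in \eqref{off} is $\bigO(\eps^{M-C})W(z)$. The exponent $C$ does not depend on $M$ or $\eta$. Here $\psi$ need only be locally bounded.
\end{lemma}
\begin{proof}
Let $\deg P<n$. Average the subharmonic function $\ln|\tilde P|^2$ over a unit disk and use Jensen's inequality. The average of $\ln m$ is $\bigO(\ln n)$, so
\begin{equation}\label{ptw}
|\tilde P(\zeta)|e^{-|\zeta|^2/2}\le n^C\|P\|,\qquad|\zeta|\le5R.
\end{equation}
Let $G$ be the Taylor polynomial of $\tilde P$ of degree $\lfloor25R^2\rfloor$. Estimate the $k$-th Taylor coefficient by Cauchy's inequality on $|\zeta|=\min(\sqrt k,5R)$. This gives $\|G\|_{\mathcal F}\le n^C\|P\|$, and $|\tilde P-G|\le n^Ce^{-R^2}\|P\|$ for $|\zeta|\le2R$. Define $\Theta(z')=(\chi_RF)(\zeta)e^{nq(z')/2}$. By \eqref{rep},
\begin{equation}\label{rep2}
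\langle P,\Theta\rangle=\tilde P(0)+\bigO(\eps^{M-C})\|P\|.
\end{equation}

We now correct $\Theta$ to a polynomial. The function $\bar\partial\Theta$ is supported where $R\le|\zeta|\le2R$, so $|\bar\partial\Theta|e^{-nQ/2}=\bigO(n^{-\infty})$. On this support $\check Q=Q$. By \eqref{Hor} with $\varphi=n\check Q$, there is $v$ with $\bar\partial v=\bar\partial\Theta$ and $\int|v|^2e^{-n\check Q}dA=\bigO(n^{-\infty})$. The entire function $P_*=\Theta-v$ lies in $L^2(e^{-n\check Q})$, so it is a polynomial of degree $<n$.

Outside a large disk, $We^{-nQ}\le e^{-n\check Q}$ for large $n$. Inside that disk, H\"older continuity shows that $nQ$ varies by $\bigO(1)$ on disks of radius $n^{-C}$. The Cauchy--Pompeiu formula on such disks gives $|v|e^{-nQ/2}=\bigO(n^{-\infty})$. As $W$ is locally integrable, we get $\|v\|=\bigO(n^{-\infty})$ and $\tilde P_*(0)=F(0)+\bigO(n^{-\infty})$.

Let $P_z$ represent the functional $P\mapsto\tilde P(0)$. It is a multiple of $K_n(\cdot,z)$, and $\rho_n(z)=n\lambda\omega(y)\tilde P_z(0)$. By \eqref{rep2}, $\|P_z-P_*\|=\bigO(\eps^{M-C})$, and the first claim follows from \eqref{ptw}. The integral in \eqref{off} equals $n\lambda\omega(y)\|P_z\mathbf 1_{|z'-z|>\delta}\|^2$. Since $\Theta$ vanishes for $|z'-z|>\delta$, the second claim follows too.
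\end{proof}

\subsection{Proof of Lemma \ref{lem:rho}}

\emph{Expansion of the weight.} Regard $y$ in \eqref{m} as an independent parameter. The functions $V$ and $X$ are smooth in $(z,\zeta,\eps)$, including at $\eps=0$, where $V=0$ and $X=2\re\zeta$. Their Taylor coefficients in $\eps$ are polynomials in $\zeta,\bar\zeta$. Thus $m$ has the formal Taylor series $\sum\eps^km_k$, with
\[
m_0=\omega(y+2\re\zeta),\qquad m_k=\sum_{j\le k}p_{kj}(z;\zeta,\bar\zeta)\,\omega^{(j)}(y+2\re\zeta).
\]
Here the $p_{kj}$ are polynomials in $\zeta,\bar\zeta$, and the derivatives of $\omega$ are distributional. For smooth $\phi$ supported in $|\zeta|\le2R$,
\begin{equation}\label{taylor}
\Big|\Big\langle m-\sum_{k<K}\eps^km_k,\phi\Big\rangle\Big|\le C_K\,\eps^KR^{C_K}\langle y\rangle^a\|\phi\|_{C^K}.
\end{equation}
To see this, use $(X/2,\im\zeta)$ as coordinates. On $|\zeta|\le5R$ this change of variables is close to the identity, and its derivatives in $(\zeta,\eps)$ are bounded by powers of $R$. In the new coordinates the singular factor does not depend on $\eps$. Taylor's formula for the remaining smooth factor gives \eqref{taylor}.

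\medskip\emph{The formal solution.} For a tempered distribution $\mu$, define the Toeplitz operator $T(\mu)$ by
\[
\langle T(\mu)F,G\rangle_{\mathcal F}=\langle\mu,F\bar Ge^{-|\zeta|^2}\rangle,\qquad F,G\in\mathcal F_\infty.
\]
Identify $\mathcal F$ with $L^2(\gamma)$ by the unitary map $\zeta^k\mapsto\He_k(x)$. Then $\partial_\zeta$ becomes $\partial_x$, and $\zeta$ becomes $x-\partial_x$. The space $\mathcal F_\infty$ consists of the smooth vectors of $\zeta\partial_\zeta=x\partial_x-\partial_x^2$. It therefore contains all functions of $x$ whose derivatives grow at most polynomially. We have
\[
T\big(\bar\zeta^{\,i}\zeta^{l}\omega^{(j)}(y+2\re\zeta)\big)=\partial_x^i\circ H^{(j)}(x+y)\circ(x-\partial_x)^l.
\]
Indeed, $\partial_\zeta$ is the adjoint of $\zeta$. Moreover $T(e^{it(\zeta+\bar\zeta)})=e^{it\partial_\zeta}e^{it\zeta}$ is multiplication by $e^{itx-t^2/2}$, so a function of $2\re\zeta$ acts as multiplication by its convolution with $\gamma$.

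The equation $\sum\eps^kT(m_k)\sum\eps^lF_l=1$ is thus solved by
\[
F_0=\frac1{H(x+y)},\qquad F_k=-\frac1{H(x+y)}\sum_{j=1}^kT(m_j)F_{k-j}.
\]
Since $H_j'=H_{j+1}-H_1H_j$, induction shows that $H(x+y)F_k$ is a polynomial in $x$ and the $H_j(x+y)$. By Lemma \ref{lem:H}, the functions $\langle y\rangle^aF_k$ are bounded in $\mathcal F_\infty$, uniformly in $y$. We set
\[
B_k=F_k|_{\zeta=0}=\int F_k\,d\gamma.
\]

Let $F=\sum_{k<K}\eps^kF_k$. The function $G\bar Fe^{-|\zeta|^2}$ has Schwartz seminorms $\bigO(\langle y\rangle^{-a}\|G\|_{\mathcal F})$. Apply \eqref{taylor} to its product with $\chi_R$. The distributions $\langle y\rangle^{-a}m_k$ are uniformly tempered, so $\chi_R$ can then be removed at the cost of $\bigO(R^{-\infty})\|G\|_{\mathcal F}$. If $\eta$ is small in terms of $K$, this proves \eqref{rep} with $M=K-1$. Since $K$ is arbitrary and $y=\bigO(\eps^{-1})$, Lemma \ref{lem:loc} gives \eqref{rho}, \eqref{off} and (i).

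\medskip\emph{The coefficients.} Write $V=\eps V_1+\eps^2V_2+\cdots$. Then
\[
V_1=2\re(\mathsf p\zeta-\mathsf q\zeta^2\bar\zeta),\qquad\mathsf p=\frac{\nu\,\partial\psi}{\sqrt\lambda},\qquad\mathsf q=\frac{\nu\,\partial L}{2\sqrt\lambda}.
\]
The coefficient of $\eps$ in $X$ is $\operatorname{Hess}\varrho(\nu\zeta,\nu\zeta)/(\sqrt\lambda\,|\nabla\varrho|)$. As $B_1$ is linear in $m_1$, we get (ii). If $u=0$, then $m$ is invariant under $(\eps,y,\zeta)\mapsto-(\eps,y,\zeta)$, which gives (iii).

If $a=u=0$, then $B_k$ does not depend on $y$, and so vanishes for odd $k$. In this case $T(V_1)1=(\mathsf p-2\mathsf q)\zeta$, and
\begin{equation}\label{B2}
B_2=\|T(V_1)1\|_{\mathcal F}^2-\int\big(\tfrac12V_1^2+V_2\big)e^{-|\zeta|^2}dA=-2|\mathsf q|^2+\frac{\Delta\lambda}{2\lambda^2}-\frac{\Delta\psi}\lambda=\frac{\Delta(\frac12L-\psi)}\lambda.
\end{equation}
This proves (iv).\qed

\section{Global analysis: the boundary of the droplet}\label{sec:edge}

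Let $Q$ be regular. We need two known results.

First, let $\check Q_\tau$ be defined like $\check Q$ but with growth $\tau\ln|z|^2$, and let $S_\tau=\{Q=\check Q_\tau\}$. The function $\check Q_\tau$ is $C^{1,1}$, and harmonic off $S_\tau$. There is $\tau_0<1$ such that the curves $\partial S_\tau$, $\tau_0\le\tau\le1$, form a real-analytic family of strictly nested analytic Jordan curves \cite{HS,HW}.

Second, for real $g\in C_c^\infty(\C)$ and $w=1$, it is proved in \cite{AHM2} that
\begin{equation}\label{CLT}
\sum_jg(z_j)-n\int_Sg\lambda\,dA\ \text{ converges in law to a Gaussian with mean }\mathcal M(g)\text{ and variance }\frac1{4\pi}\int|\nabla g^S|^2d^2z.
\end{equation}

\begin{lemma}\label{lem:edge}
Let $g\in C^\infty(\C)$ vanish near $S_{\tau_0}$, and let $e^g$ be a weight. Then $\ln(Z_n[e^g]/Z_n[1])$ has a complete expansion in integer powers of $n$, which begins with
\[
n\int_Sg\lambda\,dA+\mathcal M(g)+\frac1{8\pi}\int|\nabla g^S|^2d^2z+\bigO(n^{-1}).
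\]
\end{lemma}
\begin{proof}
We have $Z_n[e^g]=\prod_{j<n}\mathsf N_j[g]$, where $\mathsf N_j[g]$ is the least squared norm in $L^2(e^{g-nQ}dA)$ of a monic polynomial of degree $j$. The sub-mean inequality gives $|P|^2e^{-nQ}\le Cn\|P\|^2$ near $S$. If $\deg P\le\tau_0n$, the maximum principle then gives $|P|^2\le Cn\|P\|^2e^{n\check Q_{\tau_0}}$ everywhere. Hence $\mathsf N_j[g]/\mathsf N_j[0]=1+\bigO(e^{-cn})$ for $j\le\tau_0n$.

\medskip\emph{Coordinates.} Let $\tau=j/n\in[\tau_0,1]$. Let $\xi=e^{x+i\theta}$ be the normalized conformal map from the exterior of $S_\tau$ onto $|\xi|>1$. Outside $S_\tau$ we have $\check Q_\tau=2\tau x+\re\mathcal Q$, with $\mathcal Q$ bounded and holomorphic. Both $\xi$ and $\mathcal Q$ extend to $x\ge-x_0$ for a fixed $x_0>0$, smoothly in $\tau$. For $|x|\le x_0$, the function $\mathcal R=Q-2\tau x-\re\mathcal Q$ is $x^2$ times a smooth positive function.

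A polynomial of degree $\le j$ can be written as
\[
P=\xi^je^{n\mathcal Q/2}G,\qquad G=\sum_{l\ge0}G_l\xi^{-l}.
\]
Its coefficient of $z^j$ is $G_0$ times a constant independent of $g$. For $|x|\le x_0$ we have $|P|^2e^{g-nQ}dA=|G|^2e^{-n\mathcal R}\mu\,dx\,d\theta$, with $\mu$ smooth and positive.

\medskip\emph{The formal solution.} On holomorphic functions, $\partial_x=-i\partial_\theta$. Laplace's method in $x$, followed by integration by parts in $\theta$, therefore gives
\begin{equation}\label{lap}
\sqrt n\iint F\bar Ge^{-n\mathcal R}\mu\,dx\,d\theta\sim\sum_{k\ge0}n^{-k}\int_{x=0}(\mathcal L_kF)\,\bar G\,\frac{d\theta}{2\pi}.
\end{equation}
The $\mathcal L_k$ are differential operators on the circle, smooth in $\tau$, and $\mathcal L_0$ is multiplication by a positive function. Let $\Pi$ be the projection onto nonpositive frequencies. Factor $\mathcal L_0=|E|^2$ with $E^{\pm1}\in\Pi C^\infty$. Then $\Pi\mathcal L_0$ has the inverse $E^{-1}\Pi\bar E^{-1}$ on $\Pi C^\infty$. So the equation $\Pi\sum n^{-k}\mathcal L_k\sum n^{-l}F_l=1$ has a formal solution with $F_l\in\Pi C^\infty$, smooth in $\tau$, and $F_0(\infty)=|E(\infty)|^{-2}$.

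\medskip\emph{The error.} Let $F$ be $\sum_{l<K}n^{-l}F_l$ with the frequencies of modulus larger than $R=n^\eta$ removed. This removal is $\bigO(n^{-\infty})$ in $C^\infty$ of the circle. Put $\Theta=\chi(x)\xi^je^{n\mathcal Q/2}F$, where $\chi=1$ for $x\ge-x_0/2$ and $\chi=0$ for $x\le-x_0$. We claim that, given $M$, we can choose $K$ and $\eta$ so that
\begin{equation}\label{rep3}
\sqrt n\,\langle P,\Theta\rangle=G_0+\bigO(n^{-M})\|P\|,\qquad\deg P\le j.
\end{equation}
Outside the strip $|x|\le A\sqrt{\ln n/n}$, the function $\Theta$ has norm $\bigO(n^{-cA^2})$. Inside the strip, the sub-mean inequality gives $|G_l|e^{-lx}\le n^{C_A}\|P\|$. At $x=0$ it gives $|G_l|\le C\sqrt n\|P\|$.

In the strip, the $p$-th $\theta$-derivative of $\bar Fe^{-n\mathcal R}\mu$ is $\bigO(R^p)$. Integrating by parts in $\theta$, we see that the terms with $l>R^2$ contribute $\bigO(n^{-\infty})\|P\|$. For the sum of the terms with $l\le R^2$, the first $K$ terms of \eqref{lap} give the integral over the strip with error $\bigO\big(n^CR^{C_K}(n^{-K}+n^{-cA^2})\big)\|P\|$. Taking $A$ and $K$ large, and then $\eta$ small, proves \eqref{rep3}.

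The function $\bar\partial\Theta$ is supported in $\operatorname{int}S_\tau$ and has exponentially small norm. Apply \eqref{Hor} with $\varphi=n\check Q_\tau$. The solution $v$ has exponentially small norm and is $\bigO(|z|^{j-2})$ at infinity. So $\Theta-v$ is a polynomial of degree $j$ with $G_0=F(\infty)$. By \eqref{rep3}, the functional $P\mapsto G_0$ has squared norm $\sqrt n\,(F(\infty)+\bigO(n^{-M}))$. This squared norm is inversely proportional to $\mathsf N_j[g]$. Hence
\[
\ln\frac{\mathsf N_j[g]}{\mathsf N_j[0]}\sim\sum_{k\ge0}n^{-k}\mathsf g_k(j/n),\qquad\mathsf g_0(\tau)=\int_{x=0}g\,\frac{d\theta}{2\pi}.
\]

\medskip\emph{Summation.} The $\mathsf g_k$ are smooth on $[\tau_0,1]$. They depend only on $g$ near $\partial S_\tau$, so they vanish near $\tau_0$. The Euler--Maclaurin formula now gives the complete expansion.

To identify its first two terms, we may assume that $g$ has compact support. Since $\mathsf g_0$ is linear in $g$, every exponential moment of $\sum_jg(z_j)-n\int_{\tau_0}^1\mathsf g_0\,d\tau$ converges. These variables are therefore tight, and \eqref{CLT} forces $\int\mathsf g_0\,d\tau=\int_Sg\lambda\,dA$. Their exponentials are uniformly integrable, so \eqref{CLT} also gives the constant term.
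\end{proof}

\section{Proof of Theorem \ref{thm:bulk}}\label{sec:bulk}

Fix $\chi\in C_c^\infty(\mathcal N)$ equal to $1$ near $\Sigma$. Write
\[
h=h_0+h_1+h_2,\qquad h_1=u\chi\mathbf 1_{\varrho<0},\qquad h_2=a\chi\ln|\varrho|,\qquad h_0\in C_c^\infty(U).
\]
We switch on $h_0,h_1,h_2$ in this order, using
\begin{equation}\label{diff}
\ln\frac{Z_n[We^{h_i}]}{Z_n[W]}=\int_0^1dt\int h_i\,\rho_n[We^{th_i}]\,dA.
\end{equation}
For $h_0$, Lemma \ref{lem:rho}(iv) gives an expansion in powers of $n^{-1}$. For $h_1$ and $h_2$, insert \eqref{rho}, integrate over the level curves of $\varrho$, and apply Lemma \ref{lem:mom} in the variable $\varrho$. For $h_1$ we take $\sigma=\mathbf 1_{x<0}$. This is allowed by Lemma \ref{lem:H}, because the root exponent is still $0$ at that stage. For $h_2$ we take $\sigma=\ln|x|$.

The result is a complete expansion in powers of $\eps$, plus the series
\[
a\ln\eps\int_0^1\mathcal I\big(we^{h_0+h_1+th_2}\big)\,dt.
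\]
Here $\mathcal I(W)$ denotes the inner part of $\int\chi\rho_n[W]dA$, which does not depend on the cutoff $\chi$. The next lemma removes this series.

\begin{lemma}
We have $\mathcal I(W)=0$ for every weight $W$ satisfying \eqref{W}.
\end{lemma}
\begin{proof}
Let $\phi\in C_c^\infty(\mathcal N)$ equal $1$ near $\supp\chi$, and let $g$ be $\mathbf 1_\Omega$ or $\chi\ln|\varrho|$. The covariance formula for determinantal processes reads
\[
\frac d{dt}\int\phi\,\rho_n[We^{tg}]dA=\frac12\iint\big(\phi(z)-\phi(z')\big)\big(g(z)-g(z')\big)k_n(z,z')\,dA(z)dA(z').
\]
The integrand vanishes unless $|z-z'|\ge c$ and one of the points lies in $\supp\phi$. By \eqref{off}, the right side is $\bigO(n^{-\infty})$. So $\int\phi\rho_ndA$ has the same expansion for the three weights
\[
W,\qquad W'=We^{-u\mathbf 1_\Omega},\qquad W''=W'e^{-a\chi\ln|\varrho|}.
\]
The weights $W$ and $W'$ have the same $\psi$. By Lemmas \ref{lem:H} and \ref{lem:rho}(i) they have the same outer part, and so $\mathcal I(W)=\mathcal I(W')$.

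For $W'$, Lemma \ref{lem:rho}(iii) shows that the outer part contains only even powers of $\eps$, and the inner part only odd powers. For $W''$ the whole expansion is even, by Lemma \ref{lem:rho}(iv). Hence $\mathcal I(W')=0$.
\end{proof}

It remains to compute $c_1,c_2,c_3$.

\medskip\emph{The outer parts.} They are obtained by integrating the expansion of $\rho_n$ at fixed $z\notin\Sigma$. By Lemma \ref{lem:rho}(iv), this expansion is $n\lambda+\Delta(\frac12L-\ln W)+\bigO(n^{-1})$. Together with the step $h_0$, they contribute
\[
n\int h\lambda\,dA+\int h\,\Delta\big(\tfrac12L-\ln w\big)dA-\fp\int\Big(\frac12\sum_ih_i\Delta h_i+\sum_{i>l}h_i\Delta h_l\Big)dA+\bigO(n^{-1}),
\]
where derivatives are taken off $\Sigma$. Apply Green's formula on $|\varrho|>\delta$. The boundary terms containing $h_2$ carry a factor $\ln\delta$ and have no constant term. Among the others, only the one from $h_1\Delta h_0$ survives. So the third term above, with its sign, equals
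\[
\mathcal D(h)-\frac u{4\pi}\int_\Sigma\partial_\nu h_0\,ds.
\]
Here we used that the cutoffs $|\varrho|>\delta$ and $|d|>\delta$ give the same finite part of the Dirichlet integral.

\medskip\emph{The inner parts.} Let $\kappa$ be the curvature of $\Sigma$. Since $|\nabla\varrho|=2\sqrt\lambda$, the components of $\operatorname{Hess}\varrho/|\nabla\varrho|$ on $\Sigma$ are $\frac12\partial_\nu L$, $\frac12\partial_sL$ and $\kappa$. Furthermore,
\[
\lambda\,dA=\frac{\sqrt\lambda}{2\pi}\,ds\,d\varrho,\qquad\frac d{dx}\Big|_{x=0}\int_{\{\varrho=x\}}\sqrt\lambda\,ds=\frac12\int_\Sigma\big(\kappa+\tfrac12\partial_\nu L\big)ds.
\]
During the steps $h_1$ and $h_2$ we have $\psi=\ln w+h_0$ near $\Sigma$.

The inner term of order $\sqrt n$ comes from $B_0$ with $j=0$ in Lemma \ref{lem:mom}. It equals $e_0\int_\Sigma\sqrt\lambda\,ds$, where $e_0$ depends only on $(a,u)$.

The inner term of order $1$ comes from $B_0$ with $j=1$ and from $B_1$ with $j=0$. By Lemma \ref{lem:rho}(ii), it is the integral over $\Sigma$ of a linear combination of $\kappa$, $\partial_\nu L$, $\partial_\nu\psi$, $\partial_sL$ and $\partial_s\psi$, with coefficients depending only on $(a,u)$. The tangential derivatives integrate to $0$, and $\int_\Sigma\kappa\,ds=2\pi$. Near $\Sigma$ we have $h_0=f-a\ln(\varrho/d)$, so that $\partial_\nu h_0=\partial_\nu f-\frac a4\partial_\nu L$ on $\Sigma$. Altogether, $c_1=\int h\lambda\,dA$ and
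\[
c_3=\int h\,\Delta\big(\tfrac12L-\ln w\big)dA+\mathcal D(h)-\frac u{4\pi}\int_\Sigma\partial_\nu f\,ds+e_1+e_2\int_\Sigma\partial_\nu L\,ds+e_3\int_\Sigma\partial_\nu(f+\ln w)\,ds,
\]
where $e_1,e_2,e_3$ depend only on $(a,u)$.

\medskip\emph{The constants.} What we have proved applies to the situation of Lemma \ref{lem:cal}, with $U=\{0<|z|<r_1\}$. There $\lambda=b^2|z|^{2b-2}$, $w=|z|^{2\alpha}$ and $f=0$ near $\Sigma$. Comparing the two expansions gives $e_0=I_0/(2\pi)$ and
\[
e_1+4\pi(b-1)e_2+4\pi\alpha\,e_3=\frac b6\big((a-1)u+2I_1\big)-\frac{au}4\qquad\text{for all }b>0,\ \alpha>-1.
\]
Thus $e_3=0$, $4\pi e_2=\frac16((a-1)u+2I_1)$ and $e_1=4\pi e_2-\frac{au}4$. The integrals over $\Sigma$ and the constant $e_1$ therefore add up to $\mathcal T(h)$.\qed

\section{Proofs of Theorem \ref{thm:global} and Corollary \ref{cor}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:global}]
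Let $\chi\in C_c^\infty(\operatorname{int}S)$ equal $1$ near $S_{\tau_0}\cup\Sigma$, and put $g=(1-\chi)h$. Apply Lemma \ref{lem:edge} to $g$. Then apply Theorem \ref{thm:bulk} to $\chi h$, with $w=e^g$ and $U=\operatorname{int}S$. Adding the two expansions gives the claim, because
\[
\mathcal M(g)+\frac12\int\chi h\,\Delta L\,dA=\mathcal M(h),\qquad\frac1{8\pi}\int|\nabla g^S|^2d^2z-\int\chi h\,\Delta g\,dA+\mathcal D(\chi h)=\mathcal D(h^S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $S$ is simply connected, $0\in\operatorname{int}S$. Let $h_*=a\chi_*\ln(1-|z|/r)$, where $\chi_*$ is a cutoff with small support that equals $1$ near $0$. Theorem \ref{thm:global} applies to $h-h_*$. We switch on $h_*$ by \eqref{diff}. The weights involved are $W=e^\psi$ with $\psi=h-h_*+th_*$. Near $\supp h_*$ they satisfy $|\nabla^k\psi|\le C|z|^{1-k}$ for $k=1,2,3$.

Let $z\in\supp h_*$. In \eqref{m} we now have $m=e^V$ with $|V|\le C\eps\langle\zeta\rangle^3$. The weighted Fock kernel has modulus $e^{-|\zeta-\zeta'|^2/2}$, so the operator $T=T(\chi_{2R}(m-1))$ is $\bigO(\eps)$ on $\mathcal F_\infty$. Hence $F=\sum_{k<M}(-T)^k1$ satisfies \eqref{rep}. Lemma \ref{lem:loc}, in the case without a singular factor, gives
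\begin{equation}\label{cone}
\rho_n(z)=n\lambda\big(1-\langle T1,1\rangle_{\mathcal F}+\|T1\|_{\mathcal F}^2+\bigO(\eps^3)\big).
\end{equation}
For $|z|\le\eps$ we only use the consequence $\rho_n=n\lambda+\bigO(\eps^{-1})$.

Let $|z|>\eps$. The second-order Taylor polynomial of $\psi$ at $z$ has remainder $\bigO(|z'-z|^3/|z|^2)$. For $|z'-z|\le|z|/2$ this is Taylor's formula, and otherwise each term satisfies the bound separately. Therefore
\[
m=1+\eps V_1+\eps^2\big(\tfrac12V_1^2+V_2\big)+\bigO\big(\eps^3|z|^{-2}\langle\zeta\rangle^C\big).
\]
By \eqref{cone} and the computation \eqref{B2}, $\rho_n=n\lambda+\Delta(\frac12L-\psi)+\bigO(\eps|z|^{-2})$. Since $h_*=\bigO(|z|)$, the identity \eqref{diff} gives
\[
\ln\frac{Z_n[e^h]}{Z_n[e^{h-h_*}]}=n\int h_*\lambda\,dA+\int h_*\,\Delta\big(\tfrac12L-h+\tfrac12h_*\big)dA+\bigO(\eps).
\]
By Green's formula, the second integral equals $\mathcal M(h_*)+\mathcal D(h^S)-\mathcal D((h-h_*)^S)$. Adding the expansion for $h-h_*$ completes the proof.
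\end{proof}

\end{document}
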